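\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calG}{\mathcal G}
\newcommand{\calR}{\mathcal R}

\title{Bene\v{s} Networks Are Not Asymptotically Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct rearrangeable networks that attain the counting bound. First, we show that there are $N$-connectors with $(9+o(1))N\log_6N$ edges. This improves the leading term $6N\log_3N$ of the Bene\v{s} construction, which dates from the 1960s. More generally, if $f(N)$ is the least size of an $N$-connector, then $f(N)/\ln N!$ converges, and its limit is the infimum, over all finite networks, of the number of edges divided by the logarithm of the number of routable permutations. Second, we solve the crosspoint problem for square switches asymptotically: the minimum is $(9+o(1))N\log_6N$, and for each fixed $k\ge2$ the least number of $k\times k$ switches in a rearrangeable network is $(1+o(1))\ln N!/\ln k!$. The proof involves a rigidity of nearly equal matchings, like the one Chojecki used to obstruct shuffle-exchange routing. We use it to show that few settings of a suitable network realize the same permutation.
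\end{abstract}
\maketitle

\section{The connector bound}

An $N$-network is a finite acyclic digraph $G$ with $N$ labelled inputs of indegree zero and $N$ labelled outputs of outdegree zero, all distinct. Its size $|G|$ is its number of edges, also called crosspoints. A partial bijection from inputs to outputs is routable if its pairs can be joined by vertex-disjoint directed paths. Let $\calR(G)\subseteq\Sym(N)$ be the set of routable permutations. We call $G$ rearrangeable, or an $N$-connector, if $\calR(G)=\Sym(N)$, and we write $f(N)$ for the least size of an $N$-connector. The concatenation $GH$ identifies the outputs of $G$ with the inputs of $H$. We compose permutations from right to left, so that $\calR(H)\calR(G)\subseteq\calR(GH)$. The $a\times b$ crossbar is the complete bipartite graph directed from $a$ inputs to $b$ outputs.

\begin{theorem}\label{thm:main}
Fix a $k$-network $\Gamma$ with $|\calR(\Gamma)|\ge2$. As $N\to\infty$, there are $N$-connectors consisting of at most
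\[
 (1+o(1))\frac{N\ln N}{\ln|\calR(\Gamma)|}
\]
copies of $\Gamma$ and $o(N\ln N)$ further edges.
\end{theorem}

The proof occupies Sections \ref{sec:rigid} and \ref{sec:complete}. The first arranges copies of $\Gamma$ so that they realize $N^{(1-o(1))N}$ permutations. The second shows that any network realizing this many permutations can be made rearrangeable at negligible cost.

\begin{corollary}\label{cor:limit}
The ratio $f(N)/(N\ln N)$ converges, and
\[
 \lim_{N\to\infty}\frac{f(N)}{N\ln N}
 =\inf_{\Gamma:\,|\calR(\Gamma)|\ge2}\frac{|\Gamma|}{\ln|\calR(\Gamma)|}
 =\inf_{k\ge2}\frac{f(k)}{\ln k!}.
\]
In particular, $f(N)\le(9+o(1))N\log_6N$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, the upper limit of the ratio is at most the first infimum. Taking $\Gamma$ to be a smallest $k$-connector shows that the first infimum is at most the second. The second is at most the lower limit of the ratio, because $\ln N!\sim N\ln N$. Finally, the $3\times3$ crossbar has nine edges and routes six permutations.
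\end{proof}

The best previous bound was $f(N)\le(6+o(1))N\log_3N$, given by Bene\v{s}' recursive network with $3\times3$ crossbars \cite{Benes64,Pip78a}. In units of $N\log_2N$, the constant drops from $3.785\ldots$ to $3.481\ldots$. The question whether the Bene\v{s} construction has asymptotically minimum size therefore has a negative answer. Section \ref{sec:square} shows that the new constant is optimal among networks built from square crossbars.

\section{Rigidity and counting}\label{sec:rigid}

Fix a set $A\subseteq\Sym(k)$ with $|A|\ge2$, put $h=(\ln|A|)/k$, and let $N$ be a multiple of $k$. A switch has $k$ input ports and $k$ output ports, and can be set to any member of $A$. A stage consists of $N/k$ switches side by side. An $\ell$-stage array is a sequence of $\ell$ stages, each preceded by a fixed permutation of the $N$ links, called its wiring. A setting $g$ chooses $g_s\in A$ for each switch $s$, so there are $e^{h\ell N}$ settings. Write $\pi_g\in\Sym(N)$ for the permutation realized by $g$.

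The link graph of the array is the undirected multigraph whose vertices are the inputs, switches and outputs, and whose edges are the links. A setting $g$ partitions the links into $N$ paths of length $\ell+1$. The path from the input $x$ to the output $\pi_g(x)$ is the $g$-route of $x$. For $\alpha\in\Sym(N)$, let $\|\alpha\|$ be $N$ minus the number of cycles of $\alpha$, fixed points included.

Two settings of one switch that agree at $k-1$ input ports agree at the last one. This is the pinning fact behind the shuffle-exchange counterexample in \cite{Choj26}. We need an averaged form of it, valid for any number of free ports. For $\gamma\in A$ and $J\subseteq\{1,\ldots,k\}$, let $n(\gamma,J)$ be the number of members of $A$ that agree with $\gamma$ outside $J$.

\begin{lemma}\label{lem:pin}
Let $\gamma$ be uniform in $A$, and let $J$ contain each port with probability $p$, all choices being independent. Then $\mathbb E\ln n(\gamma,J)\le p\ln|A|$.
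\end{lemma}

\begin{proof}
Let $H$ denote entropy. For fixed $J$, the mean of $\ln n(\gamma,J)$ is $H(\gamma)-H(\gamma|_{J^c})$. The chain rule gives
\[
 H(\gamma|_{J^c})\ge\sum_{i\notin J}H\bigl(\gamma(i)\mid\gamma(1),\ldots,\gamma(i-1)\bigr).
\]
The mean of the right side over $J$ is $(1-p)H(\gamma)$, and $H(\gamma)=\ln|A|$.
\end{proof}

The next lemma passes from one switch to an array. Where the link graph looks like a tree, a short cycle of $\pi_g^{-1}\pi_{g'}$ pins the links used by its routes. Apart from a few switches, the freedom in $g'$ is then confined to the long cycles.

\begin{lemma}[Rigid arrays]\label{lem:array}
For every $\varepsilon>0$ there is an $\ell$ with the following property. For every sufficiently large multiple $N$ of $k$ there are an $\ell$-stage array and a set $\calG$ of at least half of its settings such that, for all $g\in\calG$ and $j\ge0$,
\[
 \bigl|\{g':\|\pi_g^{-1}\pi_{g'}\|=j\}\bigr|\le e^{h\ell(j+\varepsilon N)}.
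\]
\end{lemma}

\begin{proof}
Choose an integer $c\ge4/\varepsilon$, and then $\ell\ge kc^2$ so large that
\begin{equation}\label{eq:ell}
 2(e\ell|A|)^c\le e^{h\ell/c}.
\end{equation}
Choose the wirings independently and uniformly at random.

Call an input tame if the ball of radius $2c(\ell+1)$ around it induces a tree in the link graph. Exploring this ball exposes a bounded number of links, and each of them returns to a vertex already seen with probability $O(1/N)$. The expected number of inputs that are not tame is therefore bounded. With probability $1-o(1)$ there are at most $N/c$ of them.

Given a setting $g$ and a set $U$ of inputs, let $U_s$ be the set of ports at which the $g$-routes of $U$ enter the switch $s$. Let $\calG$ consist of the settings $g$ such that
\begin{equation}\label{eq:good}
 \sum_s\ln n(g_s,U_s)\le h\ell(|U|+N/c)\qquad\text{for every }U.
\end{equation}
Fix $U$, put $p=|U|/N$, and choose $g$ uniformly at random. The sets of ports entered by $U$ in the $\ell$ stages are uniform $|U|$-subsets of the $N$ ports of a stage. They are independent of one another and of $g$. Compare this with the model in which every port is selected independently with probability $p$. There the $\ell N/k$ summands in \eqref{eq:good} are independent and lie in $[0,kh]$, and their sum has mean at most $h\ell|U|$ by Lemma \ref{lem:pin}. By Hoeffding's inequality, the sum exceeds its mean by $h\ell N/c$ with probability at most $\exp(-2\ell N/(kc^2))\le e^{-2N}$. The original model is recovered by conditioning on exactly $|U|$ selected ports in each stage. This event has probability at least $(N+1)^{-\ell}$, since $|U|$ is a mode of the binomial distribution. Summing over $U$ gives
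\[
 \Pr(g\notin\calG)\le2^N(N+1)^\ell e^{-2N}=o(1).
\]
By Markov's inequality, we can fix wirings for which $\calG$ contains at least half of the settings and at most $N/c$ inputs are not tame.

Now let $g\in\calG$, let $g'$ be any setting, and suppose that $\alpha=\pi_g^{-1}\pi_{g'}$ has $\|\alpha\|=j$. Call a cycle of $\alpha$ pinned if it has length at most $c$ and contains a tame input. Let $U$ be the set of inputs outside the pinned cycles. There are at most $N/c$ cycles longer than $c$, so together they contain at most $j+N/c$ inputs. No other member of $U$ is tame. Hence $|U|\le j+2N/c$.

Let $C$ be a pinned cycle and let $x\in C$ be tame. The $g'$-route of $x$ and the $g$-route of $\alpha(x)$ end at the same output. Follow the first forwards and the second backwards, and continue in this way around $C$. The result is a closed walk from $x$ of length at most $2c(\ell+1)$. It lies in a tree, so it traverses each link equally often in the two directions. Therefore the $g$-routes of $C$ and the $g'$-routes of $C$ use the same set $E_C$ of links.

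Call a switch special if it lies on two $g$-routes belonging to the same pinned cycle. Two edge-disjoint paths in a tree share at most one vertex, so the number of special switches is at most $\sum_C\binom{|C|}2\le cN$. Suppose that $s$ is not special and that a $g$-route of a pinned cycle $C$ enters $s$ at port $i$. Then $E_C$ has exactly two links at $s$, one at the input port $i$ and one at the output port $g_s(i)$. The first lies on a $g'$-route of $C$, which must leave by the second. Thus $g'_s$ agrees with $g_s$ outside $U_s$.

We can now count the settings $g'$. There are at most $2^N$ choices for $U$, at most $\sum_{i\le cN}\binom{\ell N}{i}\le(e\ell)^{cN}$ choices for the set of special switches, and at most $|A|^{cN}$ ways to set those switches. By \eqref{eq:good}, the other switches can be set in at most $e^{h\ell(j+3N/c)}$ ways. By \eqref{eq:ell}, the product of these numbers is at most $e^{h\ell(j+4N/c)}$.
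\end{proof}

\begin{proposition}\label{prop:many}
Let $\varepsilon>0$. For every sufficiently large multiple $N$ of $k$ there is an array with at most $N\ln N/\ln|A|$ switches whose settings realize at least $N^{(1-\varepsilon)N}$ distinct permutations.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:array} with $\varepsilon/2$, and put $L=\lfloor(\ln N)/(h\ell)\rfloor$. Concatenate $L$ copies of the resulting array, inserting independent uniform permutations $\sigma_1,\ldots,\sigma_L$ before the successive copies. The number of switches is $L\ell N/k\le N\ln N/\ln|A|$. A tuple $\mathbf g=(g_1,\ldots,g_L)\in\calG^L$ realizes
\[
 \Pi(\mathbf g)=\pi_{g_L}\sigma_L\cdots\pi_{g_1}\sigma_1.
\]

Fix $\mathbf g,\mathbf g'\in\calG^L$. Put $\alpha_i=\pi_{g_i}^{-1}\pi_{g'_i}$, and define $\tau_1=\sigma_1$ and $\tau_{i+1}=\sigma_{i+1}\pi_{g_i}\tau_i$. The permutations $\tau_i$ are independent and uniform. Induction on $L$ gives
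\[
 \Pi(\mathbf g)^{-1}\Pi(\mathbf g')=(\tau_L^{-1}\alpha_L\tau_L)\cdots(\tau_1^{-1}\alpha_1\tau_1).
\]
If a permutation $\alpha$ has $c_r$ cycles of length $r$, its centralizer has order $\prod_r r^{c_r}c_r!\le N^{N-\|\alpha\|}$. Its conjugacy class therefore has at least $e^{-N}N^{\|\alpha\|}$ elements. Condition on all factors in the displayed product except one with $\|\alpha_i\|$ largest. Since $N^{1/L}\ge e^{h\ell}$, we obtain
\[
 \Pr\bigl(\Pi(\mathbf g)=\Pi(\mathbf g')\bigr)\le e^NN^{-\max_i\|\alpha_i\|}\le e^N\prod_{i=1}^Le^{-h\ell\|\alpha_i\|}.
\]
Sum over $\mathbf g'$, using Lemma \ref{lem:array} for each of the $N$ possible values of each $\|\alpha_i\|$. The sum is at most
\[
 e^N\bigl(Ne^{h\ell\varepsilon N/2}\bigr)^L\le e^NN^{L+\varepsilon N/2}=:K.
\]
So for some choice of the $\sigma_i$, at most $K|\calG|^L$ ordered pairs satisfy $\Pi(\mathbf g)=\Pi(\mathbf g')$. By the Cauchy--Schwarz inequality, $\Pi$ then takes at least $|\calG|^L/K$ values. Finally, $|\calG|^L\ge2^{-L}e^{-h\ell N}N^N$, so $|\calG|^L/K\ge N^{(1-\varepsilon/2-o(1))N}$.
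\end{proof}

\section{Completion to a connector}\label{sec:complete}

We use two classical results. The first is $f(m)=O(m\ln m)$ for $m\ge2$ \cite{Benes64}. The second is the existence of $n$-superconcentrators with $O(n)$ edges \cite{Val76,Pip77}. These are $n$-networks in which, for every $j$, any $j$ inputs can be joined to any $j$ outputs, in some order, by vertex-disjoint paths.

\begin{lemma}\label{lem:partial}
For $2\le m\le n$ there is an $n$-network of size $O(n+m\ln m)$ in which every partial bijection with at most $m$ pairs is routable.
\end{lemma}

\begin{proof}
Place an $m$-connector between $m$ outputs of one $n$-superconcentrator and $m$ inputs of another. Given $j\le m$ pairs, use the superconcentrators to join the sources to $j$ inputs of the connector, and $j$ outputs of the connector to the targets. The connector supplies the bijection that makes the ends correspond.
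\end{proof}

The next statement assumes nothing about the set $\calA$ except its size.

\begin{proposition}[Completion]\label{prop:complete}
For every $\eta>0$ there is an $\varepsilon>0$ such that the following holds for all sufficiently large $N$. If $\calA\subseteq\Sym(N)$ and $|\calA|\ge N^{(1-\varepsilon)N}$, then there are $N$-networks $B$ and $D$, with $|B|+|D|\le\eta N\ln N$, having this property: for every $\pi\in\Sym(N)$ there are $\rho\in\calA$ and a set $X$ of inputs such that $(\rho^{-1}\pi)|_X$ is routable in $B$ and $\pi|_{X^c}$ is routable in $D$.
\end{proposition}

\begin{proof}
Fix $0<\delta<1/8$ and put
\[
 \varepsilon=\delta^4/2,\qquad q=\lceil N^{1-\delta^3}\rceil,\qquad m=\lceil N/q\rceil,\qquad w=\lceil2\delta(N/q)\ln N\rceil.
\]
We construct $B$ and $D$ of total size $O(\delta N\ln N)$ for large $N$, with an absolute implied constant. Taking $\delta$ small in terms of $\eta$ then proves the proposition.

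We first choose sets $W_1,\ldots,W_q\subseteq\{1,\ldots,N\}$, each of size at most $w$, such that
\begin{equation}\label{eq:disp}
 \text{every set of $q$ points meets all but at most $\delta^2q$ of the sets $W_a$.}
\end{equation}
Form each $W_a$ from $w$ independent uniform samples. A given $q$-set misses a given family of at least $\delta^2q$ of them with probability at most $\exp(-w\delta^2q^2/N)\le\exp(-2\delta^3q\ln N)$. There are at most $(eN/q)^q2^q\le\exp(2q+\delta^3q\ln N)$ choices of the set and the family, so \eqref{eq:disp} holds for some outcome.

Take $N$ inputs and $N$ outputs, and divide the inputs into groups $I_1,\ldots,I_q$ of size at most $m$. For each $a$, attach a copy of the network of Lemma \ref{lem:partial}, with parameters $m$ and $w$, from the inputs $I_a$ to the outputs $W_a$, leaving its surplus terminals unused. The copies share only outputs. Their union $B_0$ has size $O(qw+qm\ln m)=O(\delta N\ln N)$. It routes every partial bijection that maps inputs in $I_a$ to outputs in $W_a$, for every $a$.

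Say that $\pi$ is served by a network if there are $\rho\in\calA$ and a set $X$ with $|X|\ge(1-8\delta)N$ such that $(\rho^{-1}\pi)|_X$ is routable in it. We show that $B_0$ serves all but an $e^{-\delta N}$ fraction of the permutations.

Consider the rooted tree of all prefixes of the words $(\rho^{-1}(1),\ldots,\rho^{-1}(N))$, $\rho\in\calA$. Give each leaf rank $0$. At any other node, let $r'$ be the largest rank of a child. If at least $q$ children have rank $r'$, call the node branching and give it rank $r'+1$; otherwise give it rank $r'$. A node of height $t$ and rank $r$ has at most $2^tN^rq^{t-r}$ leaves below it. Indeed, fewer than $q$ of its children have rank $r$, and the at most $N$ others have smaller rank, so induction gives the bound
\[
 q\cdot2^{t-1}N^rq^{t-1-r}+N\cdot2^{t-1}N^{r-1}q^{t-r}=2^tN^rq^{t-r}.
\]
If $r$ is the rank of the root, it follows that $N^{(1-\varepsilon)N}\le4^NN^{N-\delta^3(N-r)}$. Hence $r\ge(1-\delta)N$ for large $N$.

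Let $\pi$ be uniformly random, and reveal $x_y=\pi^{-1}(y)$ for $y=1,\ldots,N$ in turn. At the same time walk down the tree from the root. At step $y$, move to a child of largest rank, and let $u_y$ be the letter appended. If $x_y\in I_a$, choose this child so that $u_y\in W_a$ whenever that is possible, and call the step successful in that case. Break ties by a fixed rule. The walk passes through exactly $r$ branching nodes, and its last node defines $\rho\in\calA$ with $\rho^{-1}\pi(x_y)=u_y$ for all $y$. The pairs $(x_y,u_y)$ from the successful steps are simultaneously routable in $B_0$.

Suppose that step $y\le(1-\delta)N$ starts at a branching node. The available letters form a set of size at least $q$, determined by $x_1,\ldots,x_{y-1}$. By \eqref{eq:disp}, at most $\delta^2qm\le2\delta^2N$ values of $x_y$ make the step fail. Given the past, $x_y$ is uniform on at least $\delta N$ values, so the conditional probability of failure is at most $2\delta$. If $Z$ counts the failures of this kind, then $\mathbb E\,2^Z\le(1+2\delta)^N$, and hence
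\[
 \Pr(Z>5\delta N)\le e^{(2-5\ln2)\delta N}\le e^{-\delta N}.
\]
At most $\delta N$ steps start at nodes that are not branching, and at most $\delta N+1$ steps have $y>(1-\delta)N$. So $\pi$ is served by $B_0$ whenever $Z\le5\delta N$, as claimed.

Next we eliminate the unserved permutations. Suppose that a network fails to serve a fraction $\beta$ of $\Sym(N)$. Put in front of it the network in which each input $x$ is joined to the outputs $x$ and $\sigma(x)$, where $\sigma\in\Sym(N)$. This adds at most $2N$ edges, and the new network serves $\pi$ if the old one serves $\pi$ or $\pi\sigma^{-1}$. For uniform $\sigma$ the expected unserved fraction is at most $\beta^2$, so some $\sigma$ achieves this bound. Start from $B_0$ and repeat the operation $\lceil\log_2(\delta^{-1}\ln N)\rceil$ times. The unserved fraction becomes at most $N^{-N}<1/N!$. The resulting network $B$ thus serves every permutation, and $|B|=|B_0|+o(N\ln N)$.

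Finally, let $D$ be the $N$-network of Lemma \ref{lem:partial} for $\lfloor8\delta N\rfloor$ pairs. It has size $O(\delta N\ln N)$ and routes $\pi|_{X^c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may round $N$ up to a multiple of $k$ and leave the surplus terminals unused. Given $\eta>0$, take $\varepsilon$ from Proposition \ref{prop:complete} and apply Proposition \ref{prop:many} with $A=\calR(\Gamma)$. Replace every switch by a copy of $\Gamma$. The wirings only prescribe which terminals are identified, so they cost no edges. This gives an $N$-network $G$, made of at most $N\ln N/\ln|\calR(\Gamma)|$ copies of $\Gamma$, with $|\calR(G)|\ge N^{(1-\varepsilon)N}$.

Apply Proposition \ref{prop:complete} to $\calA=\calR(G)$. Place $D$ in parallel with $BG$, so that the two share their inputs and outputs and nothing else. Given $\pi$, route the inputs in $X$ through $B$ by $\rho^{-1}\pi$ and then through $G$ by $\rho$. Route the other inputs through $D$. These paths are vertex-disjoint and realize $\pi$. At most $\eta N\ln N$ edges were added to $G$, and $\eta$ was arbitrary.
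\end{proof}

\section{Square switches and conjugate products}\label{sec:square}

A crossbar network is a network formed from disjoint crossbars by identifying some of their outputs with some of their inputs, in pairs. Its terminals are chosen among the unpaired ports. We now convert the construction into a crossbar network with square crossbars and no idle ports.

It is convenient to do this inside the symmetric group. Regard $\Sym(k)$ as a subgroup of $\Sym(N)$, and call a set of the form $\{1,(i\,j)\}$ a swap. A conjugate of $\Sym(k)$ represents a $k\times k$ crossbar placed on $k$ of $N$ parallel lines, and a swap represents a $2\times2$ crossbar. We use the fact that $\Sym(m)$ is a product of $O(m\ln m)$ swaps for every $m\ge2$ \cite{Waksman68,BD02}.

\begin{theorem}\label{thm:product}
Fix $A\subseteq\Sym(k)$ with $|A|\ge2$. As $N\to\infty$, the group $\Sym(N)$ is a product, in a suitable order, of at most $N\ln N/\ln|A|$ conjugates of $A$ and $o(N\ln N)$ swaps.
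\end{theorem}

\begin{proof}
We may also use fixed permutations as factors. They can be moved to one end by conjugating the other factors, and then deleted, since a translate of $\Sym(N)$ is $\Sym(N)$.

Fix $0<\delta<1/4$. Put $t=\lceil\delta\ln N\rceil$, and let $n$ be the largest multiple of $k$ with $tn\le N$. Apply Propositions \ref{prop:many} and \ref{prop:complete} on $n$ points with $\eta=\delta^2$. We obtain a set $\calA\subseteq\Sym(n)$ that is a product of fixed permutations and at most $n\ln n/\ln|A|$ conjugates of $A$, together with networks $B$ and $D$. Identify the inputs of $B$ with those of $D$, discard isolated non-terminal vertices, and let $\Omega$ be the resulting vertex set. Besides the $n$ inputs it has at most $2n+2\delta^2n\ln n\le3\delta^2n\ln N$ points.

Let $Q\subseteq\Sym(\Omega)$ be the product of the following factors, listed in the order in which they act:
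\begin{enumerate}
\item the swap $\{1,(u\,v)\}$ for each edge $uv$ of $B$, in a topological order of the tails;
\item the set $\calA$, acting on the outputs of $B$;
\item the fixed permutation exchanging corresponding outputs of $B$ and $D$;
\item the swap for each edge of $D$, again in a topological order of the tails;
\item the fixed permutation exchanging the outputs of $D$ with the corresponding inputs.
\end{enumerate}
Given $\pi\in\Sym(n)$, take $\rho$, $X$ and the two routings from Proposition \ref{prop:complete}. Choose $\rho$ in the second step, and choose the transposition in exactly those swaps whose edges are used by the routings. Because the paths are vertex-disjoint, each input is carried along its own path. Thus some member of $Q$ maps the set of inputs to itself and induces $\pi$ on it.

Arrange $tn$ of the $N$ points in $t$ rows of length $n$. Every permutation of these points is a product of three permutations, of which the first and last preserve each column and the middle one preserves each row. To see this, join the column of each point to the column of its image. By K\H{o}nig's theorem, the resulting $t$-regular bipartite multigraph splits into $t$ perfect matchings, and we send the $i$th matching through row $i$. The two column factors need $O(nt\ln t)=o(N\ln N)$ swaps.

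For the row factor, reserve the last $s=\lceil3\delta^2\ln N\rceil\le4\delta t$ rows. Apply a copy of $Q$ to each of the other rows in turn, with that row as the set of inputs and the rest of $\Omega$ placed in the reserved rows. This realizes any prescribed permutations of the unreserved rows, while permuting the reserved points among themselves. A final copy of $\Sym(sn)$, which costs $O(\delta N\ln N)$ swaps, puts the reserved points in their prescribed places. Altogether the copies of $Q$ use at most $N\ln N/\ln|A|$ conjugates of $A$ and $\delta^2N\ln N$ swaps.

Fewer than $kt$ points remain. The identity $\Sym(m+1)=\bigl(\prod_{i\le m}\{1,(i\ \,m+1)\}\bigr)\Sym(m)$ adds them one at a time, at a total cost of at most $ktN$ swaps. We have used $O(k\delta N\ln N)$ swaps in all, and $\delta$ was arbitrary.
\end{proof}

The matching lower bound is a count of states. We also record what that count gives when rectangular crossbars are allowed.

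\begin{proposition}\label{prop:lower}
A rearrangeable crossbar network with $N$ inputs has at least $12\log_{12}N!$ crosspoints. If its crossbars are square, of orders $k_1,k_2,\ldots$, then $\prod_ik_i!\ge N!$, and the network has at least $9\log_6N!$ crosspoints.
\end{proposition}

\begin{proof}
Specify a routing of a permutation crossbar by crossbar, in topological order. The occupied inputs of an $a\times b$ crossbar are determined by the earlier choices, so its state can be chosen in at most $b!/(b-\min(a,b))!$ ways. In the square case this gives $\prod_ik_i!\ge N!$. Moreover $a!\le6^{a^2/9}$ for all $a\ge1$. This is checked directly for $a\le4$, and then follows by induction from $a+1\le6^{(2a+1)/9}$, which holds for $a\ge4$. The second assertion follows.

In the general case, count also in the reverse order and multiply the two estimates. We find that $N!^2$ is at most the product, over all crossbars, of $T(a,b)=a!\,b!/(b-a)!$, where now $a\le b$ are the two dimensions. It remains to show that $T(a,b)\le12^{ab/6}$. For $b=a$ this follows from $6^{2/9}<12^{1/6}$. For $b=a+1$ it holds at $a=1,2$, and then by induction because $(a+1)(a+2)\le12^{(a+1)/3}$ for $a\ge2$. For $b\ge a+1$ we have
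\[
 \frac{T(a,b+1)}{T(a,b)}\le1+\frac a2\le\Bigl(\frac32\Bigr)^a\le12^{a/6},
\]
which gives the remaining cases.
\end{proof}

\begin{theorem}\label{thm:square}
The least number of crosspoints in a rearrangeable network of square crossbars with $N$ inputs is $(9+o(1))N\log_6N$. For fixed $k\ge2$, the least number of crossbars in such a network made only of $k\times k$ crossbars is $(1+o(1))\ln N!/\ln k!$.
\end{theorem}

\begin{proof}
The lower bounds are in Proposition \ref{prop:lower}. For the first upper bound, apply Theorem \ref{thm:product} with $A=\Sym(3)$. For the second, take $A=\Sym(k)$ and enlarge each swap to a conjugate of $\Sym(k)$ containing it.
\end{proof}

The swaps can also be removed when $A$ consists of even permutations.

\begin{corollary}\label{cor:alt}
Fix $A\subseteq\Alt(k)$ with $|A|\ge2$. The least number of conjugates of $A$ whose product is $\Alt(N)$ is $(1+o(1))\ln|\Alt(N)|/\ln|A|$.
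\end{corollary}

\begin{proof}
The lower bound is immediate. For large $N$ a transposition centralizes $A$, so its conjugates in $\Sym(N)$ and in $\Alt(N)$ are the same. Apply Theorem \ref{thm:product} to $\Sym(N-2)$, and embed this group in $\Alt(N)$ by multiplying its odd elements by the transposition of the last two points. The image contains $\Alt(N-2)$. The conjugates of $A$ are unchanged, and each swap becomes a set $\{1,\theta\}$ with $\theta$ a double transposition. A further $O(N)$ factors $\{1,\theta\}$, with $\theta$ a $3$-cycle, supply coset representatives for $\Alt(N-2)$ in $\Alt(N-1)$ and for $\Alt(N-1)$ in $\Alt(N)$.

Choose distinct $\alpha,\beta\in A$. Since $\Alt(k+5)$ is a finite simple group, each such $\theta$ is a product of $O_k(1)$ conjugates of $\alpha^{-1}\beta$. Hence $\{1,\theta\}$ lies in a product of $O_k(1)$ conjugates of the set $\alpha^{-1}A$. Substitute these products and remove the fixed factors, which are all even, as in the proof of Theorem \ref{thm:product}. Only $o(N\ln N)$ conjugates of $A$ have been added.
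\end{proof}

\section{Literature and applications}

Counting the states of a switching network goes back to Shannon \cite{Shannon50}, and minimizing crosspoints in multistage networks goes back to Clos \cite{Clos53}. Bene\v{s} optimized a class of recursively built networks of square switches \cite{Benes64}. Pippenger gave the bound $6N\log_3N+O(N\sqrt{\log N})$ and showed that it is best possible within a class of highly symmetric networks \cite{Pip78a}. We know of no earlier construction with a smaller leading term. The source of the saving is easy to locate. A Bene\v{s} network of $k\times k$ crossbars uses about $2N\ln N/(k\ln k)$ of them, which exceeds the count in Theorem \ref{thm:square} by the factor $2\ln k!/(k\ln k)$. This factor equals $1$ for $k=2$, is larger than $1$ for every $k\ge3$, and tends to $2$.

For unrestricted connectors, the lower bound $3N\log_3N$ of Pippenger and Valiant \cite{PV76} was improved by Pippenger \cite{Pip80} through a bound on the number of routings in terms of the number of edges. Corollary \ref{cor:limit} shows that nothing is lost in principle by counting: the best inequality of the form $|\calR(\Gamma)|\le\lambda^{|\Gamma|}$ gives the exact asymptotics of $f(N)$. We do not determine the best $\lambda$, so the numerical value of the limit for unrestricted connectors remains open. It equals $9/\ln6$ if and only if $|\calR(\Gamma)|\le6^{|\Gamma|/9}$ for every network $\Gamma$. For crossbar networks with rectangular switches, our results place the optimum between $3.34N\log_2N$ and $3.49N\log_2N$ for large $N$.

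The present work is related to Chojecki's counterexamples to the Bene\v{s} and shuffle-exchange conjectures \cite{Choj26}. Two ideas appear in both papers. One is to study a network through its whole set of routable requests and the way these sets compose. The other is that matchings with a large common part pin each other, and that such equalities propagate along a cycle. There they produce a permutation with no routing. Here they limit the number of routings of any one permutation, which forces the set of routable permutations to be large. The size of connectors is not considered in \cite{Choj26}.

The other tools are standard. Lemma \ref{lem:pin} is an instance of Shearer's entropy inequality \cite{CGFS86}. The sets in \eqref{eq:disp} form a disperser, obtained by the usual random construction \cite{RT00}. The rank of the prefix tree is a variant of the decision-tree rank of Ehrenfeucht and Haussler \cite{EH89}. Covering a group by random subproducts is an idea of Erd\H{o}s and R\'enyi \cite{ER65}, and the row-and-column factorization is the Slepian--Duguid theorem; see \cite{Benes65}.

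There are two further consequences. A generalized connector must route every one-to-many assignment of inputs to outputs by disjoint trees. Pippenger proved that the least size of a generalized $N$-connector is asymptotic to $f(N)$ \cite{Pip78b}, so Corollary \ref{cor:limit} holds for these broadcast networks as well. In group theory, Liebeck, Nikolov and Shalev conjectured that a nonabelian finite simple group $S$ is a product of $O(\ln|S|/\ln|A|)$ conjugates of any subset $A$ with $|A|\ge2$ \cite{LNS12}, and this was proved in \cite{GLPS24,Lif24}. Corollary \ref{cor:alt} gives the optimal constant $1+o(1)$ when $S=\Alt(N)$ and $A$ is fixed.

All these statements are asymptotic existence results. The wirings are chosen at random, the proof yields a saving only for very large $N$, and it provides no efficient way to find a routing. An explicit family below the Bene\v{s} constant, with a polynomial-time routing algorithm, would be needed before the saving could matter in switch design.

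\end{document}
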